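\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}

\title{Gr\"otzsch's Theorem for Fully Dynamic Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every triangle-free planar graph is $3$-colorable, and such a coloring can be found in linear time. We show that it can also be maintained under edge insertions and deletions. For every fixed $\eps>0$, we give a deterministic data structure with $O(n^{\eps})$ amortized update time that reports the color of any vertex in $O(n^{\eps})$ worst-case time. No embedding has to be supplied. The number of colors is optimal, and to our knowledge no sublinear bound was previously known for three colors.

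The result follows from a general theorem on planar constraint satisfaction problems. If every connected piece with $k$ boundary edges can be replaced by a piece of size $O(k)$, then a solution can be maintained in $O(n^{\eps})$ time per operation. These vertex sparsifiers only have to exist. They need not be efficiently computable, nor stable under changes of the piece.
\end{abstract}

\section{Introduction}

In the \emph{dynamic coloring} problem, a graph changes by edge insertions and deletions, and we want to keep a proper vertex coloring with few colors. Storing the coloring explicitly is expensive even in forests, where three colors force $\Omega(n^{1/3})$ recolorings per update~\cite{Barba}. Work on sparse graphs has therefore turned to \emph{implicit} colorings~\cite{HNW,CR,CNR,GG}, in which a data structure computes the color of a vertex on request. The known algorithms rest on forest decompositions or on orientations of low out-degree, so the number of colors they use is a function of the arboricity.

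The classical theorems on planar graphs give fewer colors than the arboricity can explain. Gr\"otzsch's theorem~\cite{Gro} is a basic example. Triangle-free planar graphs have arboricity at most two, which in general only guarantees four colors, and yet they are $3$-colorable. Dvo\v{r}\'ak, Kawarabayashi and Thomas~\cite{DKT} find such a coloring in linear time. The task is global: in the distributed setting it takes $\Omega(n)$ rounds~\cite{ABBE}, so the color of a vertex cannot be read off a small neighborhood. As far as we know, the fastest way to maintain three colors has been to recompute them after each update.

In this paper we maintain three colors in $O(n^\eps)$ time per operation. Our tool is \emph{vertex sparsification}, the replacement of a piece of a graph by a smaller piece with the same boundary. We show that in planar graphs the existence of linear-size sparsifiers is enough for such a bound.

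\subsection{Our Results}

\subsubsection{Three-Coloring}
Let $G$ be an initially edgeless graph on $n$ vertices. We support three operations:
\begin{itemize}[itemsep=0.1em]
\item \textsc{Insert}$(u,v)$: Add the edge $uv$, under the promise that $G$ stays planar and triangle-free.
\item \textsc{Delete}$(u,v)$: Remove the edge $uv$.
\item \textsc{Color}$(v)$: Report the color of $v$.
\end{itemize}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic data structure that implicitly maintains a proper $3$-coloring of a fully dynamic triangle-free planar graph. It is initialized in $n\log^{O(1)}n$ time. The amortized update time and the worst-case query time are $O(n^{\eps})$.
\end{theorem}

Queries do not modify the data structure. The coloring is thus determined by the updates alone, and does not depend on which vertices are queried or in what order. Insertions need not respect any particular embedding.

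\subsubsection{From Static Sparsifiers to Dynamic Algorithms}
Our second result concerns \emph{networks}, which are constraint systems over a finite domain whose variables are the edges of a graph of maximum degree three. Informally, a class of solvable planar networks has \emph{linear substitutes} if any connected piece with $k$ boundary edges can be exchanged for one of size $O(k)$, so that the network stays in the class and solutions can be lifted back. Section~\ref{sec:prelim} gives the definitions, including the mild closure conditions that make a class \emph{admissible}.

\begin{theorem}\label{thm:general}
Let $\C$ be an admissible class of networks with linear substitutes, and fix $\eps>0$. Consider a network with at most $n$ nodes that changes by batches of node insertions and deletions, and that belongs to $\C$ initially and after every batch. A solution can be maintained deterministically with $O(n\log n)$ preprocessing time and $O(n^\eps)$ amortized time per inserted or deleted node. Its values at any given node can be reported in $O(n^\eps)$ worst-case time.
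\end{theorem}

\paragraph{Remark.}
For each $\eps$, the algorithm contains a finite table that does not depend on $n$. We prove that the table exists and give no bound on its size, so the hidden constants are very large. We do not obtain polylogarithmic time, and we do not know whether $4$-coloring of planar graphs has linear substitutes.

\subsection{Our Techniques}

Cutting a planar graph into pieces of size $r$ and sparsifying each piece shrinks it by a factor of about $\sqrt r$. One would like to recurse. However, one update may change the whole sparsifier of a piece, which causes about $\sqrt r$ updates on the next level and cancels the gain. Queries suffer in the same way, because a value inside a piece may depend on its entire boundary.

We therefore sparsify a piece by many small replacements, arranged so that any one node can be recovered by undoing replacements of total size $r^{\delta}$, for an arbitrarily small $\delta>0$. We call these replacements the \emph{cone} of the node. Nested pieces cannot achieve this in a grid, where their boundaries keep growing. Later replacements must instead cut through the results of earlier ones, over whose shape we have no control. The key is to keep the graph partitioned into blocks whose radius is much smaller than the bound on their size. Such blocks can be cut cheaply along short paths, and each meets few clusters of a low-diameter decomposition. We use this to reduce the number of blocks by a polynomial factor, while the radius and the cones grow only by logarithmic factors.

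For Theorem~\ref{thm:main} it remains to find linear substitutes. When there are no $4$-cycles, these come from a theorem of Postle and Thomas~\cite{PT}. We show that in a smallest substitute, all $4$-cycles can be destroyed by removing the edges among $O(k)$ vertices. The argument combines the classical folding of $4$-faces with finite-state replacement, as used in kernelization~\cite{Meta}.

\subsection{Related Work}

For graphs of arboricity $\alpha$, Henzinger, Neumann and Wiese~\cite{HNW} maintain an implicit coloring with $2^{O(\alpha)}$ colors. Christiansen and Rotenberg~\cite{CR} maintain a decomposition into $\alpha+2$ forests, which yields $16$ colors for our class. The dependence on $\alpha$ was improved to $O(\alpha^2)$ by Christiansen, Nowicki and Rotenberg~\cite{CNR} and to $O(\alpha)$ by Ghaffari and Grunau~\cite{GG}. All of these take polylogarithmic time on planar graphs. Assadi and Yazdanyar~\cite{AY} maintain $O(\Delta/\log\Delta)$ colors in general triangle-free graphs of maximum degree $\Delta$.

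Replacing the regions of a planar graph by compressed certificates is an established way to obtain sublinear update times~\cite{GIS,EGIS}. Goranci, Henzinger and Peng~\cite{GHP} formulate it for vertex sparsifiers, with periodic rebuilding of the division. Each level of our data structure follows this pattern, and we stack the levels as in~\cite{CGHPS}. Subpolynomial time is known for approximate distances~\cite{FGPP} and approximate minimum cuts~\cite{FGMPP} in planar graphs. Those algorithms open up a specific emulator construction and make it stable under updates. Theorem~\ref{thm:general} treats the sparsifier as a black box, although we prove it only for exact problems over a finite domain.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Networks.}
Fix a finite set of values and a finite set of \emph{types}. A type has one, two or three ordered \emph{ports}, and a relation listing the allowed tuples of values at these ports. A \emph{node} has a type and a named \emph{wire} at each port. A \emph{network} is a finite set of nodes in which each wire occupies exactly two ports. We view it as a multigraph of maximum degree three, and write $|H|$ for the number of nodes of $H$. The wires of a node never change; to rewire a node, we delete it and insert a new one.

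A \emph{fragment} is a connected set of nodes in which each wire occupies one or two ports. The wires occupying one port are its \emph{legs}. A \emph{solution} of a network or fragment assigns values to its wires so that all relations hold. A set of nodes has \emph{radius} at most $d$ if some member, its \emph{center}, reaches all the others by paths of length at most $d$ inside the set.

\begin{definition}
A class $\C$ of networks, closed under isomorphism, is \emph{admissible} if:
\begin{itemize}[itemsep=0.1em]
\item every member is planar and has a solution;
\item a network is a member if and only if all its connected components are;
\item there is a one-port type, the \emph{cap}, such that putting a cap on every leg of a fragment of a member gives a member.
\end{itemize}
\end{definition}

\begin{definition}[Substitute]
A \emph{substitute} for a fragment $P$ is a fragment $P'$ with the same legs such that exchanging $P$ for $P'$ in any member of $\C$ gives a member of $\C$, and every solution of $P'$ agrees on the legs with some solution of $P$. The class $\C$ has \emph{linear substitutes} if there is a constant $c$ such that every fragment with $k$ legs of a member of $\C$ has a substitute with at most $c\max\{k,1\}$ nodes.
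\end{definition}

\paragraph{Graph Decompositions.}
We use three known decompositions and one consequence of Euler's formula.

\begin{lemma}[\cite{LT}]\label{lem:sep}
Given an $N$-vertex planar graph and $m\geq1$, one can find in $O(N\log N)$ time a set of $O(N/\sqrt m)$ vertices whose removal leaves components with at most $m$ vertices each.
\end{lemma}

\begin{lemma}[see \cite{Epp}]\label{lem:td}
A planar graph with a rooted spanning tree has a tree decomposition in which every bag is the union of at most three tree paths starting at the root.
\end{lemma}

\begin{lemma}[\cite{MPX,MPVX}]\label{lem:mpx}
Let $d\geq1$ and $s\geq2$. A graph of maximum degree three with at most $s$ vertices can be partitioned into clusters of radius $O(d\log s)$, so that $O(s/d)$ edges join different clusters and every ball of radius $d$ meets $O(\log s)$ clusters.
\end{lemma}
\begin{proof}
Use exponential start time clustering with rate $1/d$. By the cited papers, all radii are $O(d\log s)$ with high probability, each edge is cut with probability $O(1/d)$, and a given ball of radius $d$ meets $j$ or more clusters with probability at most $(1-e^{-2})^{j-1}$. By Markov's inequality and a union bound, the three properties hold together with positive probability.
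\end{proof}

\begin{fact}\label{fact:three}
Let $A_1,\dots,A_p,Z_1,\dots,Z_q$ be disjoint connected vertex sets of a planar graph. If each $Z_j$ is adjacent to at least three of the $A_i$, then $q\leq 2p$.
\end{fact}

\paragraph{Extending Colorings.}
All colorings below are proper.

\begin{theorem}[\cite{Gro,Tho}]\label{thm:gro}
Every triangle-free plane graph is $3$-colorable. Moreover, every $3$-coloring of a facial $4$-cycle extends to the whole graph.
\end{theorem}

The next statement is the planar case of the main coloring theorem of Postle and Thomas, with each vertex of $S$ taken as a ring. For girth five it builds on~\cite{Pos}; see also~\cite{DKrT}.

\begin{theorem}[{\cite[Section 3]{PT}}]\label{thm:pt}
Let $G$ be a planar graph of girth at least five and let $S$ be a nonempty independent set in $G$. There is a subgraph $F$ with $S\subseteq V(F)$ and $|V(F)|=O(|S|)$ such that every $3$-coloring of $S$ that extends to $F$ also extends to $G$.
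\end{theorem}

\section{Dynamic Algorithms from Linear Substitutes}\label{sec:general}

Throughout this section, $\C$ is an admissible class with linear substitutes, and hidden constants may depend on $\C$. To \emph{sparsify} a fragment with $k$ legs is to exchange it for a substitute with at most $c\max\{k,1\}$ nodes.

\subsection{Reductions with Small Cones}

A \emph{step} $o$ sparsifies a fragment $\In(o)$ of the current network. We say that it \emph{consumes} these nodes. The substitute $\Out(o)$ consists of new nodes, and all its wires other than the legs are new. The \emph{weight} of $o$ is $|\In(o)|+|\Out(o)|=O(|\In(o)|)$. A \emph{reduction} of a network $H$ is a sequence of steps starting from $H$. Steps preserve both connectivity and membership in $\C$, and hence also planarity.

\begin{definition}[Cone]
The \emph{cone} of a node $v$ of $H$ is the smallest set of steps that contains the step consuming $v$, if there is one, and that with each step $o$ contains all steps consuming a node of $\Out(o)$.
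\end{definition}

\begin{theorem}\label{thm:cones}
Let $\delta>0$ and let $r$ be sufficiently large. Every connected $H\in\C$ with $|H|\leq r$ has a reduction that ends with at most $r^\delta$ nodes, and in which every cone has total weight at most $r^\delta$.
\end{theorem}

We first show how to shrink a fragment without losing control of its radius.

\begin{lemma}\label{lem:compress}
Let $P$ be a fragment of a member of $\C$, with $b$ legs and radius at most $\rho$, where $\rho\geq1$. Steps of total weight $O(|P|)$ inside $P$ turn it into a fragment with $O(b+1)$ nodes and radius $O(\rho)$.
\end{lemma}
\begin{proof}
If $b\leq\rho$, sparsify $P$. Otherwise apply Lemma~\ref{lem:td} to a breadth-first tree from the center, and root the tree decomposition. Charge each leg to one bag containing its node. Going bottom-up, mark a bag if at least $\rho$ legs are charged to it and to the descendants reachable from it through unmarked bags. This marks at least one and at most $b/\rho$ bags. Then close the marked set under lowest common ancestors, which at most doubles it. Now each component of the forest of unmarked bags is charged fewer than $\rho$ legs and is adjacent to at most two marked bags.

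Let $W$ be the union of the marked bags. It has $O(b)$ nodes and radius at most $\rho$. The bags meeting a component $Q$ of $P-W$ lie in one component of the unmarked forest. Hence the neighbors of $Q$ in $W$ lie in two bags, and $Q$ has $O(\rho)$ legs. Together the components of $P-W$ have at most $b+3|W|=O(b)$ legs. Sparsify each of them. Every substitute is connected, has $O(\rho)$ nodes and is adjacent to $W$, which gives the claim.
\end{proof}

The reduction of Theorem~\ref{thm:cones} proceeds in \emph{rounds}. Before a round, the nodes of the current connected network $H$ are partitioned into connected \emph{blocks}. The round chooses a second partition into \emph{groups} and performs steps inside the groups. What remains of each group is a block of the next round. The round has \emph{spread} $t$ if each old block meets at most $t$ groups. It has \emph{weight} $w$ if the steps inside any one group have total weight at most $w$.

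We alternate between two kinds of rounds. The first makes the average size of a block proportional to the radius bound. It is similar in spirit to the region decompositions of~\cite{AFN}.

\begin{lemma}[Thinning]\label{lem:thin}
Suppose that there are $N\geq2$ blocks, each of radius at most $d$ and size at most $s$, where $d\geq 1$. Some round of spread $6$ and weight $O(s^2)$ produces $N$ blocks of radius $O(d)$ and size $O(s)$, with $O(Nd)$ nodes in total.
\end{lemma}
\begin{proof}
Embed $H$ in the sphere. In each block $A$ take a breadth-first tree $T_A$ rooted at the center, and join these trees into a spanning tree $T$ by $N-1$ wires, called \emph{links}. Consider the closed walk around $T$. The complement of $T$ is a disc bounded by this walk, and the wires outside $T$ are non-crossing chords of the disc. Removing the passages along links cuts the walk into $2N-2$ \emph{arcs}, each within one tree $T_A$.

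For two distinct arcs, call the set of chords between them a \emph{bundle} if it is nonempty. The bundles are the edges of a simple outerplanar graph on the arcs, so there are at most $4N$ of them. The chords of a bundle are linearly ordered. Call a wire \emph{special} if it is a link or the first or last chord of a bundle. Let $W$ be the union of the tree paths from the ends of special wires to the centers of their blocks. Then $|W|=O(Nd)$, and $W\cap A$ is a subtree containing the center, for every block $A$.

Cut the arcs further at the ends of special chords, and call the resulting walks \emph{intervals}. They have two properties.
\begin{enumerate}[label=(\alph*),itemsep=0.2em]
\item \emph{A node outside $W$ is visited by only one interval, which also visits its tree neighbors. An interval visits at most $2(d+1)$ nodes of $W$.}

If $x\in A\setminus W$, then the subtree of $T_A$ below $x$ contains no end of a special wire. So the walk from the parent of $x$ around this subtree and back is not cut. Next let $x\in W$ be visited by an interval $I$. If $x$ were an ancestor of neither end of $I$, then $I$ would walk around the entire subtree below $x$. That subtree contains an end of a special wire, a contradiction.

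\item \emph{A non-special chord has its ends in one interval, or in the two intervals that lie between the first and last chords of its bundle.}

Suppose that both ends are on one arc. No special chord starts between them, since it would have to end on the same arc. Now suppose that the chord is in a bundle. A special chord starting strictly between the first and last chords of the bundle would have to belong to this bundle, which is impossible. So on each of the two arcs, the part between these chords is a single interval.
\end{enumerate}
Call the two intervals in (b) \emph{partners}. An interval has at most one partner, since its delimiting chords determine the bundle.

A bundle is \emph{light} if it has fewer than $d$ chords, and \emph{heavy} otherwise. Let the \emph{cells} be the components left after removing from $H$ the nodes of $W$ and the chords of light bundles. By (a) and (b), a cell lies in one interval, or in the two partner intervals of a heavy bundle. All cells in a given interval or pair of partners have $O(d)$ legs together. Indeed, each such leg ends at one of at most $4(d+1)$ nodes of $W$, or belongs to one particular light bundle.

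Contracting the blocks and discarding loops and parallel edges gives a simple planar graph. Orient it with out-degrees at most five. The group of a block $B$ consists of $W\cap B$, the cells contained in $B$, and the cells that meet both $B$ and another block $A$ with $A\to B$. The spread is at most six. Since $B$ has at most $3s$ neighboring blocks, its group has $O(s^2)$ nodes. We sparsify every cell, so the weight is $O(s^2)$.

Each cell in the group of $B$ is joined to $W\cap B$ by a tree wire, at a node of the cell that is highest in $T_B$. Hence the new block has radius $O(d)$. The cells contained in $B$ have at most $3s$ legs in total. The other cells of the group come from at most $3s/d$ heavy bundles, each accounting for $O(d)$ legs. So the new block has size $O(s)$. Finally, all cells together have at most $3|W|+8Nd=O(Nd)$ legs, which bounds the total size.
\end{proof}

The second kind of round decreases the number of blocks.

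\begin{lemma}[Merging]\label{lem:merge}
Let $K\geq2$, $d\geq K^3$ and $s=K^3d$. Suppose that there are $N$ blocks, each of radius at most $d$ and size at most $s$, with at most $Nd$ nodes in total. Some round of spread $O(\log s)$ and weight $O(s^2)$ produces at most $\max\{1,O(N/K)\}$ blocks of radius $O(d\log s)$ and size $O(s)$.
\end{lemma}
\begin{proof}
At most $N/K$ blocks have more than $Kd$ nodes. Put them in a set $\D$. Using Lemma~\ref{lem:sep} on the graph of contracted blocks, add $O(N/K)$ further blocks to $\D$ so that each component of $H-\bigcup\D$ consists of at most $K^2$ blocks. If $\D$ is empty, add any one block. Call the components of $H-\bigcup\D$ \emph{zones}. A zone has at most $K^2\cdot Kd=s$ nodes. Partition each zone into clusters by Lemma~\ref{lem:mpx}. Within one zone, the number of wires between different clusters is
\begin{equation}\label{eq:cut}
O(s/d)=O(K^3)=O(d).
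\end{equation}

The \emph{anchors} are the members of $\D$ and the clusters adjacent to at least three members of $\D$. By Fact~\ref{fact:three} there are at most $3|\D|$ anchors. Each has at most $3s$ legs. We distribute the other clusters in two stages.

For a cluster $Z$ that is not an anchor, let $x(Z)$ be the number of wires from $Z$ to other clusters. Let $y(Z)$ be the largest number of wires from $Z$ to a single member of $\D$. Then $Z$ has at most $x(Z)+2y(Z)$ legs. If $y(Z)\geq x(Z)$, attach $Z$ to a member of $\D$ attaining $y(Z)$; note that $y(Z)>0$ in this case, as $H$ is connected. This trades $y(Z)$ original legs of that member for at most $2y(Z)$ new ones. Thus each enlarged anchor has at most $6s$ legs, $O(s^2)$ nodes and radius $O(d\log s)$.

Each remaining cluster $Z$ has at most $3x(Z)$ legs. Call the components of the union of these clusters \emph{remnants}. A remnant lies in one zone, so it has $O(d)$ legs by~\eqref{eq:cut}. All of them lead to enlarged anchors. A remnant adjacent to three or more enlarged anchors forms a group by itself. Any other remnant is attached to an enlarged anchor that receives at least half of its legs. This does not increase the number of legs of that anchor, and at most $6s$ remnants are attached to it. Each enlarged anchor forms a group with its attached remnants.

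By Fact~\ref{fact:three} there are at most $9|\D|$ groups, and there is only one if $|\D|=1$. Each has $O(s^2)$ nodes and $O(s)$ legs. First sparsify every remnant to $O(d)$ nodes. Every group then has radius $O(d\log s)$, and Lemma~\ref{lem:compress} brings its size down to $O(s)$. The weight is $O(s^2)$.

A block in $\D$ meets one group. Any other block lies in a ball of radius $d$ in its zone, so it meets $O(\log s)$ clusters. Each cluster lies in one group, which bounds the spread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $K=\lceil r^{\delta/13}\rceil$. We keep a value $d\geq K^3$ such that all blocks have radius at most $d$ and size at most $K^3d$. Initially the blocks are single nodes and $d=K^3$. While there is more than one block, apply Lemma~\ref{lem:thin} and multiply $d$ by a constant so that the hypotheses of Lemma~\ref{lem:merge} hold. Then apply that lemma and multiply $d$ by $O(\log(K^3d))$ to restore the invariant.

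For large $r$, each iteration leaves one block or divides the number of blocks by at least $\sqrt K$. So there are at most $\lceil 26/\delta\rceil$ iterations, and $d\leq K^3(\log r)^{O(1/\delta)}$ throughout. Every round therefore has spread $O(\log r)$ and weight $K^{12}(\log r)^{O(1/\delta)}$. The final block has at most $K^3d\leq r^\delta$ nodes.

Fix a node $v$ of $H$, and call its initial block \emph{affected}. In each round, call a group affected if it meets an affected block, and call the block that it becomes affected too. By induction, $v$ and all nodes created by steps of its cone lie in affected blocks for as long as they exist. Hence all steps of the cone take place in affected groups. By the bound on the spread there are $(\log r)^{O(1/\delta)}$ affected groups. So the cone has weight $K^{12}(\log r)^{O(1/\delta)}\leq r^\delta$.
\end{proof}

\subsection{A Fully Dynamic Algorithm: Proof of Theorem~\ref{thm:general}}

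Put $\delta=\min\{\eps/4,1/12\}$, let $r$ be a sufficiently large constant, and write $\lambda=r^\delta$. Up to isomorphism, $\C$ has finitely many connected members with at most $r$ nodes. For each of them, our table stores a solution and a reduction as in Theorem~\ref{thm:cones}. For each step $o$ it also stores a \emph{lifting rule}, which maps the leg values of any solution of $\Out(o)$ to a solution of $\In(o)$ with the same leg values.

\paragraph{Exposing Nodes.}
Let $R$ be one of these networks and let $X$ be a set of its nodes. Call a step \emph{active} if it is not in the cone of any node of $X$.

\begin{lemma}\label{lem:expose}
The active steps can be executed on $R$ in their original order, and they consume no node of $X$. The resulting network $R\langle X\rangle$ changes by at most $\lambda$ node insertions and deletions when one node is added to $X$. In particular, $|R\langle X\rangle|\leq\lambda(|X|+1)$.
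\end{lemma}
\begin{proof}
Let $o$ be active. By the definition of cones, each node of $\In(o)$ is a node of $R$ outside $X$, or is created by an earlier active step. No other step consumes it. Since nodes keep their wires, $\In(o)$ is present as the same fragment when $o$ is reached. Adding a node to $X$ deactivates steps of total weight at most $\lambda$, and only the nodes consumed or created by these steps are affected.
\end{proof}

\paragraph{Data Structure.}
Let $n_i=n/r^{i/3}$, and let $L$ be the least index with $n_L<1$. We maintain networks $H_0,\dots,H_L$, where $H_0$ is the input and $|H_i|\leq n_i$ after every batch. Thus $H_L$ is empty.

The procedure \textsc{Build}$(i)$ applies Lemma~\ref{lem:sep} to $H_i$ with $m=\lfloor r/4\rfloor$. The \emph{pieces} are the resulting components and the individual separator nodes. Together they have $O(|H_i|/\sqrt r)$ legs. For a piece $P$, let $R_P\in\C$ be $P$ with caps on its legs. It has at most $r$ nodes, so we can look up its reduction.

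At any later time, let $X_P$ consist of these caps and of the nodes of $P$ that have been deleted from $H_i$. Call $P$ \emph{dormant} if $X_P=\emptyset$. A dormant piece is a component of $H_i$. We define $H_{i+1}$ to consist of
\begin{itemize}[itemsep=0.1em]
\item the nodes of $R_P\langle X_P\rangle$ outside $X_P$, for every piece $P$ that is not dormant, and
\item the nodes of $H_i$ that were inserted after the last call to \textsc{Build}$(i)$.
\end{itemize}
By Lemma~\ref{lem:expose}, active steps consume neither caps nor deleted nodes. Therefore $H_{i+1}$ arises from the current $H_i$ by discarding the dormant pieces and executing the active steps of the other pieces. It follows that $H_i\in\C$ implies $H_{i+1}\in\C$.

Immediately after \textsc{Build}$(i)$, and for $r$ large,
\[
|H_{i+1}|\leq\sum_P 2\lambda|X_P|=O(\lambda n_i/\sqrt r)\leq n_{i+1}/2 .
\]
So calling \textsc{Build}$(i),\dots,\textsc{Build}(L-1)$ in this order takes $O(n_i\log n)$ time. Preprocessing is the case $i=0$.

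\paragraph{Handling Insertions/Deletions.}
We pass a batch through the levels in order. A node inserted into $H_i$ is inserted into $H_{i+1}$, and its later deletion is passed on as well. When a node of a piece $P$ is deleted, we add it to $X_P$. By Lemma~\ref{lem:expose} this changes at most $3\lambda$ nodes of $H_{i+1}$, including the case in which $P$ was dormant. Each change takes $O(\log n)$ time, allowing for dictionary operations. Thus one change to $H_0$ causes at most $(3\lambda)^i$ changes to $H_i$.

Afterwards we look for the least $i$ such that $H_{i+1}$ has received more than $n_{i+1}/2$ changes since the last \textsc{Build}$(i)$. If there is one, we call \textsc{Build}$(i),\dots,\textsc{Build}(L-1)$. This restores all size bounds, at a cost of $O(r^{1/3}\log n)$ for each of those changes. Since $L\leq 3\log_r n+1$, the amortized time per change to $H_0$ is
\[
O\big((3\lambda)^L\log n\big)=O\big(n^{3\delta+3\log_r3}\log n\big)=O(n^\eps).
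\]

\paragraph{Handling Queries.}
We define a solution $\sigma_i$ of $H_i$ for $i=L,\dots,0$, starting with the empty solution. To obtain $\sigma_i$ from $\sigma_{i+1}$, undo the active steps in reverse order using their lifting rules, and use the stored solutions on dormant pieces. The maintained solution is $\sigma_0$.

Suppose that we need $\sigma_i$ at a node $v$. If $v$ is in a dormant piece, we read the table. If $v$ belongs to $H_{i+1}$, we make one recursive query. Otherwise $v$ is consumed by an active step. We then query the at most $\lambda$ nodes of $H_{i+1}$ that were created by active steps of the cone of $v$, and undo these steps in reverse order. When we reach a step $o$, each node of $\Out(o)$ has been queried or has been restored by undoing a later step of the cone. So the leg values of $o$ are known and its lifting rule applies.

The query takes $O(\lambda^L\log n)=O(n^\eps)$ time and changes nothing. This proves Theorem~\ref{thm:general}.

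\section{Dynamic Three-Coloring of Triangle-Free Planar Graphs}\label{sec:color}

We first express the problem by networks over the values $\{1,2,3\}$. There are \emph{equality} nodes with one, two and three ports, and \emph{inequality} nodes with two ports. To follow changes of the embedding we also use \emph{twist} nodes, which have two ports and impose equality.

A network or fragment $H$ defines a multigraph $G(H)$. Its vertices are the classes of wires connected through equality and twist nodes, and its edges are the inequality nodes. Solutions of $H$ are exactly the $3$-colorings of $G(H)$. It also defines a \emph{ribbon surface}. Each node other than a twist is an oriented disc with its ports in cyclic order on the boundary. Wires are bands that respect the orientations, and a twist node puts a half twist in a band.

Let $\T$ be the class of networks $H$ whose ribbon surface embeds in the sphere and for which $G(H)$ has no loop or triangle. For $H\in\T$, both $H$ and $G(H)$ are planar, so $H$ has a solution by Theorem~\ref{thm:gro}. Take the one-port equality node as the cap. The surface of a capped fragment of $H$ embeds in that of $H$, and its graph has a homomorphism to $G(H)$. Hence $\T$ is admissible.

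\subsection{Vertex Sparsifiers for Three-Coloring}

\begin{theorem}\label{thm:subst}
The class $\T$ has linear substitutes.
\end{theorem}

A fragment without legs can be exchanged for two caps joined by a wire. So let $P$ be a fragment of a member of $\T$ with $k\geq1$ legs.

\paragraph{Legged Graphs.}
A \emph{legged graph} is a connected plane multigraph without loops or triangles, together with named legs. Each leg is a short arc from a vertex into a face. An \emph{expansion} of it is a fragment obtained by turning each edge into an inequality node and each vertex into a plane tree of equality nodes. With $m$ edges and $k$ legs, there is an expansion with $O(m+k)$ nodes. All expansions have the same ribbon surface, which we call the surface of the legged graph.

For legged graphs $G$ and $G'$ with the same legs, we say that $G'$ \emph{replaces} $G$ if the following hold.
\begin{enumerate}[label=(R\arabic*),itemsep=0.1em]
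\item Whenever gluing a ribbon surface to the legs of the surface of $G$ gives a surface that embeds in the sphere, the same is true for $G'$.
\item If the vertices of two legs are joined in $G'$ by a walk of length $\ell\in\{0,1,2,3\}$, then they are joined in $G$ by a walk of length at most $\ell$ and of the same parity.
\item Every $3$-coloring of $G'$ agrees at the legs with a $3$-coloring of $G$.
\end{enumerate}
This relation is transitive. It also implies that an expansion of $G'$ is a substitute for an expansion of $G$. The only point to check is that the exchange creates no loop or triangle, that is, no odd closed walk of length at most three. Such a walk cannot lie within $G'$. Cutting it at the legs and applying (R2) to its parts in $G'$ would give such a walk before the exchange. Note also that (R1) and (R2) hold whenever $G'$ is a connected subgraph of $G$ that retains all legs.

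To turn $P$ into a legged graph, draw it in the sphere according to its surface. Regard twist nodes as equality nodes, and subdivide all wires and legs by equality nodes. In each maximal connected set of equality nodes, contract a spanning tree and delete the resulting loops. Call the result $G_0$. An expansion of $G_0$, with twist nodes on some of its legs, is a substitute for $P$: it defines the same graph, and its surface is that of $P$ with some bands removed.

Among all legged graphs that replace $G_0$, fix one with the fewest edges and call it $G$. By transitivity, no legged graph with fewer edges replaces $G$. In particular $G$ is simple. It suffices to prove that $G$ has $O(k)$ edges.

\paragraph{Parts with a Small Boundary.}
Let $Q$ be a connected subgraph of $G$ with at least one edge. A \emph{gap} of $Q$ is a maximal nonempty run of consecutive edge ends and legs around a vertex of $Q$, none of which belongs to $Q$. Legs never belong to $Q$.

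\begin{lemma}\label{lem:finite}
There is a function $f$, independent of $G$, such that a connected subgraph with at most $p$ gaps has at most $f(p)$ edges. In particular, suppose that a closed region is bounded by one cycle or by two nested cycles of $G$, of total length at most $p$, and that no leg enters its interior. Then it contains at most $f(p)$ edges.
\end{lemma}
\begin{proof}
The \emph{signature} of a legged graph with numbered legs records the cyclic sequences of legs on its faces, the leg colorings that extend to it, and the lengths up to three of walks between each pair of legs. Graphs with the same signature replace one another. Conditions (R2) and (R3) are immediate. For (R1), filling in the faces without legs does not affect the genus or orientability of any gluing. After this filling, the two surfaces are homeomorphic by an orientation-preserving map that matches the legs. There are finitely many signatures with at most $p$ legs. Choose $f(p)$ so that each is realized with at most $f(p)$ edges.

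Make $Q$ a legged graph by putting one leg in each gap. If $Q$ has more than $f(p)$ edges, take a smaller $Q'$ with the same signature, and put the contents of each gap in place of the corresponding leg of $Q'$. The resulting graph is connected. It is plane and satisfies (R1) and (R3) with respect to $G$, by the same conditions for $Q'$ and $Q$. Cutting walks at the gaps shows that it satisfies (R2) and has no loop or triangle. This contradicts the minimality of $G$.

For the second statement, let $Q$ consist of everything in the closed region. It is connected, because a path of $G$ that leaves the region through a bounding cycle must return through the same cycle. It has at most one gap for each vertex of each bounding cycle.
\end{proof}

\begin{lemma}\label{lem:paths}
Fix $\ell\geq1$. For every $S\subseteq V(G)$, only $O(|S|+k)$ vertices lie on paths of length at most $\ell$ with two distinct ends in $S$.
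\end{lemma}
\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being trivial. Let $\F$ be a maximal family of internally disjoint paths of lengths between $2$ and $\ell$, with their ends in $S$ and their inner vertices outside $S$.

Call two members with the same ends equivalent if one of the two discs they bound contains no leg in its interior. Since $k\geq1$, this is an equivalence relation. A class with two or more members lies in such a disc between its two extreme paths. By Lemma~\ref{lem:finite}, it has at most $f(2\ell)$ members.

Now draw one path of each class as an edge, and each leg at a vertex of $S$ as a pendant edge. Draw every other leg as an isolated vertex at its tip. This gives a loopless plane multigraph with $|S|+k$ vertices, in which any two parallel edges have a vertex on each side. By Euler's formula it has at most $3(|S|+k)$ edges. Hence $|\F|=O(|S|+k)$.

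Let $S'$ consist of $S$ and all vertices of $\F$. By maximality, every path of length between $2$ and $\ell$ with ends in $S$ has an inner vertex in $S'$. It therefore splits into shorter paths with ends in $S'$, and we apply the induction hypothesis to $S'$.
\end{proof}

\paragraph{Removing the Four-Cycles.}
Let $S_0$ be the set of vertices carrying legs. Let $S_1$ consist of $S_0$ and all vertices on paths of length at most five between distinct vertices of $S_0$. By Lemma~\ref{lem:paths}, $|S_1|=O(k)$.

\begin{lemma}\label{lem:fold}
If one side of a $4$-cycle $abcd$ of $G$ contains no leg, then $a,b,c,d\in S_1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:gro}, deleting everything strictly on that side gives a graph that replaces $G$. So this side is a face.

Identifying $a$ with $c$ creates no loop, and it creates a triangle only if there is an $a$--$c$ path of length three. Such a path avoids $b$ and $d$, since $G$ is triangle-free. If there were also a $b$--$d$ path of length three, the two paths would share an inner vertex by planarity. That vertex would be adjacent to two consecutive vertices of the cycle, which is impossible. So we may assume that identifying $a$ with $c$ creates no triangle.

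Make this identification across the face and remove parallel edges. The result $G'$ has fewer edges than $G$ and satisfies (R3). It satisfies (R1), because a face without legs remains a boundary circle of the surface after any gluing. By minimality, (R2) must fail.

Take a shortest walk in $G'$ that violates (R2). It is a path: a closed subwalk would have length two, and removing it would leave a shorter violation. The path does not lift to a walk between the same legs in $G$. It therefore lifts to two disjoint, possibly trivial paths, $P_a$ from a vertex of $S_0$ to $a$ and $P_c$ from $c$ to a vertex of $S_0$. Their total length is at most three.

Suppose that $b$ lies on $P_a$. The part of $P_a$ from $b$ to $a$ has length one or three, since length two would give a triangle. Exchanging this part for the edge $bc$ and continuing along $P_c$ gives a walk in $G$ as required by (R2), a contradiction. By symmetry, neither $b$ nor $d$ lies on $P_a$ or $P_c$. Joining $P_a$ to $P_c$ through $b$, or through $d$, thus gives paths of length at most five between distinct vertices of $S_0$.
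\end{proof}

\begin{lemma}\label{lem:girth}
There is a set $S_2\supseteq S_0$ with $|S_2|=O(k)$ such that $G-E(G[S_2])$ has girth at least five.
\end{lemma}
\begin{proof}
Let $G_1=G-E(G[S_1])$. By Lemma~\ref{lem:fold}, every $4$-cycle of $G_1$ has legs on both sides. Fix an outer face of $G$. Choose a largest family $\F$ of edge-disjoint $4$-cycles of $G_1$. Subject to this, minimize the sum over $\F$ of the numbers of enclosed faces of $G$.

Suppose that one member has edges on both sides of another. Then the two share at least two vertices. As $G$ is simple and triangle-free, they share exactly two, which are opposite on both cycles. Their union consists of four paths $p_1,\dots,p_4$ of length two. Number them in cyclic order, with the outer face between $p_4$ and $p_1$. The two cycles are $p_1p_3$ and $p_2p_4$. Exchanging them for $p_1p_2$ and $p_3p_4$ decreases the sum, a contradiction.

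Hence the discs enclosed by members of $\F$ are nested or have disjoint interiors. The sets of legs inside them are nonempty and form a laminar family, so fewer than $2k$ different sets occur. Cycles with the same set are nested, and no leg lies between the outermost and the innermost of them. By Lemma~\ref{lem:finite}, each set occurs $O(1)$ times. Thus $|\F|=O(k)$.

Let $S_2$ consist of $S_1$ and all vertices of $\F$. A $4$-cycle of $G-E(G[S_2])$ could be added to $\F$, so there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subst}]
Apply Theorem~\ref{thm:pt} to the graph $G-E(G[S_2])$ and the set $S_2$. Let $F$ be the resulting subgraph and put $F^+=F\cup G[S_2]$. This is a simple planar graph with $O(k)$ vertices, and hence $O(k)$ edges. The restriction to $S_2$ of any $3$-coloring of $F^+$ extends to $G$. Consequently, every connected subgraph of $G$ that contains $F^+$ replaces $G$.

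So $G$ is a minimal connected graph containing $F^+$. Contracting the components of $F^+$ turns $G$ into a tree whose leaves are all contracted components. The edges outside $F^+$ therefore form $O(k)$ paths whose inner vertices have degree two and carry no legs. Each such path has at most two gaps, and so at most $f(2)$ edges by Lemma~\ref{lem:finite}. Thus $G$ has $O(k)$ edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We now write $G$ for the dynamic input graph. By Theorems~\ref{thm:general} and~\ref{thm:subst}, it suffices to represent $G$ by a member of $\T$ that changes little with each update.

\paragraph{Data Structure.}
Attach three permanent pendant edges to every vertex of $G$, so that each original vertex has degree at least three. We keep an embedding of this graph with the deterministic data structure of Holm and Rotenberg~\cite[Theorem 2]{HR}. It takes $O(\log^3n)$ amortized time per update, and reports the neighbors of an edge in the embedding in $O(\log^2n)$ time. Apart from the updated edge, it changes the embedding only by explicitly chosen \emph{flips}. A flip moves or reverses a run of consecutive edges at each of at most two vertices, and may mirror the subgraph to which these edges lead.

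Our network has an inequality node for each edge and a cap for each pendant vertex. An original vertex $v$ is a cycle of three-port equality nodes, one for each edge at $v$, in the order of the embedding. Name the ports of such a node \emph{edge}, \emph{next} and \emph{previous}. A connection on the cycle carries a twist node exactly when it joins two \emph{next} ports or two \emph{previous} ports.

For the analysis, call a cycle node \emph{positive} if its \emph{next} port leads clockwise around its vertex, and \emph{negative} otherwise. Signs are not stored. We keep the invariant that the two cycle nodes of an edge of $G$ have the same sign. Twists occur exactly between consecutive cycle nodes of opposite signs, so the ribbon surface is then a neighborhood of the natural plane drawing of the network. Hence the network belongs to $\T$. It has $O(n)$ nodes, and its solutions give $3$-colorings of $G$.

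\paragraph{Handling Edge Insertions/Deletions.}
For a flip, we reconnect the $O(1)$ cycle connections at the ends of the affected runs and at their new positions, and set their twists by the rule above. Mirroring a subgraph reverses the signs at both ends of each of its edges. It thus preserves the invariant and requires no change to the network.

For a new edge, we look up its neighbors at both endpoints. We then splice a positive node into each of the two cycles and join them through an inequality node. For a deleted edge, we remove its three nodes and close the two cycles. Each flip, insertion or deletion changes $O(1)$ nodes. So an update of $G$ produces a batch of polylogarithmic amortized size, which we pass to the data structure of Theorem~\ref{thm:general}, run with $\eps/2$. The amortized update time is $O(n^\eps)$.

\paragraph{Handling Queries.}
To answer \textsc{Color}$(v)$, we report the value of the maintained solution at any node on the cycle of $v$. This takes $O(n^\eps)$ worst-case time, and Theorem~\ref{thm:main} follows.

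\end{document}
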